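# Topological T-duality for torus bundles from one cochain identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and classification theorem for topological T-duals of principal torus bundles, with integer coefficients and over an arbitrary CW complex. The Leibniz rule produces an explicit transgression cochain on the fibrewise join of two torus bundles. This yields a formula for every T-duality between them, and the classification is read off from the formula. We use no classifying space for T-duality triples, no reduction to circle bundles and no intersection theory.

## 1. The theorem

Cohomology has integer coefficients, $T=(S^1)^n$, and $X$ is a connected CW complex. For a disconnected base, apply the results to each component.

Let $\pi:E\to X$ and $\hat\pi:\hat E\to X$ be principal $T$-bundles with Chern classes $c_i,\hat c_i\in H^2(X)$. Let $y_i,\hat y_i$ be the standard generators of $H^1$ of their fibres. Write $\mathcal F^pH^3(E)$ for the classes that vanish over the skeleton $X^{(p-1)}$. A class $h\in\mathcal F^2H^3(E)$ has a *leading term* $h^{2,1}\in\mathcal F^2/\mathcal F^3=E_\infty^{2,1}$ in the Serre spectral sequence.

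Put $W=E\times_X\hat E$. The *fibrewise join* $j:J\to X$ is obtained from $W\times[0,1]$ by collapsing $W\times\{0\}$ onto $E$ and $W\times\{1\}$ onto $\hat E$. Its fibre is $T*T$. The Mayer–Vietoris sequence and the Künneth formula give

$$
H^1(T*T)=H^2(T*T)=0,\qquad H^3(T*T)\cong \frac{H^2(T\times T)}{H^2(T)\oplus H^2(T)}. \tag{1}
$$

Let $\theta\in H^3(T*T)$ correspond to $\sum_i y_i\hat y_i$. A *Thom class* is a class $\tau\in H^3(J)$ that restricts to $\theta$ on one fibre, and hence on every fibre.

Following Dove and Schick [DS], we call $(E,h)$ and $(\hat E,\hat h)$ *T-dual* if some Thom class restricts to $h\in H^3(E)$ and $\hat h\in H^3(\hat E)$. Section 4 checks that this agrees with the definition by gerbes and the Poincaré condition.

An *extension* of $(E,h)$ is a bundle $\hat E$ together with a Thom class restricting to $h$. Two extensions are isomorphic if an isomorphism of the dual bundles, together with $\mathrm{id}_E$, identifies their Thom classes.

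**Theorem.** *Let $h\in H^3(E)$.*

**(a) Existence.** *The pair $(E,h)$ has a T-dual if and only if $h\in\mathcal F^2H^3(E)$. More precisely, it has a T-dual with underlying bundle $\hat E$ if and only if*

$$
h\in\mathcal F^2H^3(E)\quad\text{and}\quad h^{2,1}=\Big[\sum_i y_i\otimes\hat c_i\Big]. \tag{2}
$$

*Every such dual satisfies $\hat h\in\mathcal F^2H^3(\hat E)$ and $\hat h^{2,1}=[\sum_i\hat y_i\otimes c_i]$.*

**(b) The dual bundles.** *Suppose $\hat E$ underlies a T-dual of $(E,h)$. Another bundle $\hat E'$ does so if and only if $\hat c_i'=\hat c_i+\sum_kB_{ik}c_k$ for some antisymmetric integer matrix $B$.*

**(c) Fixed bundles.** *Thom classes on $J$ exist if and only if $\sum_i c_i\hat c_i=0$. They then form a torsor under $H^3(X)$, acting through $j^*$.*

**(d) Automorphisms.** *Let $\psi,\hat\psi:X\to T$ act as automorphisms of $E,\hat E$, and let $\Psi$ be the induced map of $J$. Put $\psi_i=\psi^*y_i$ and $\hat\psi_i=\hat\psi^*\hat y_i$. Every Thom class satisfies*

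$$
\Psi^*\tau=\tau+j^*\sum_i\big(\hat c_i\psi_i+c_i\hat\psi_i\big).
$$

**(e) Extensions.** *The set of isomorphism classes of extensions of $(E,h)$ with dual bundle isomorphic to $\hat E$ is either empty or a torsor under*

$$
\ker\big(\pi^*:H^3(X)\to H^3(E)\big)\Big/\sum_i c_i\cup H^1(X).
$$

Parts (a) and (b) contain the two main theorems of [DS], Theorems 3.5 and 5.4. Part (a) also contains their Theorem 4.1, which says that the conditions on the leading terms are automatic. Parts (c), (d) and (e) are their Theorems 3.1, 5.5 and 5.7.

### Earlier work

The circle case is due to Bouwknegt, Evslin and Mathai [BEM] and Bunke and Schick [BS1]. Bunke, Rumpf and Schick [BRS] proved the general classification by analysing a classifying space for triples. They included the leading-term conditions in their definition.

Schneider [Sch] showed that the $\mathcal F^2$ condition is automatic. Baraglia [Ba] proved existence for the larger class of affine torus bundles, using sheaf cohomology and spectral sequences. He also derived the exchange of characteristic classes from the Poincaré condition. Other approaches use duality of group stacks [BSST] or Lie 2-groups [NW].

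The simplest proof of the whole theorem that we know is that of [DS]. Most of its work lies in two places:

- **Part (a).** It treats $n=1$ using Thom classes of line bundles and fibre integration. It then splits into circle factors over a two-dimensional base, and compares spectral sequences to reach a general base. A separate argument gives the $\mathcal F^2$ condition. See [DS, Lemmas 3.3, 3.4, 4.2–4.4].
- **Part (d).** It reduces in four steps to bundles over $S^2$, and then computes a transverse intersection in a 6-manifold. See [DS, §6].

### What is new

The contribution is the proof. We replace both chains of reductions by direct evaluation of one formula, (5) below, for all $n$ and all $X$ at once. In particular, (d) becomes two applications of the Leibniz rule.

The expression in (5) is known as a construction of T-duals. It appears for differential forms in [BEM, BHM]. It appears for differential cocycles in Kahle and Valentino [KV, §§2.2–2.3], who credit Freed for their viewpoint. That such data describe all triples is known from the classifying space theorem of [BRS]; see [BS2, §7.3].

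Our observation is that the three components of this expression form a single *transgression cochain on the join*. This shows at once that the formula gives every T-duality, so the classification can be deduced from it.

We keep from [DS] the idea of using the join and its Serre sequence. The final bookkeeping in (a), (b) and (e) follows [BRS, DS]. No result about T-duality is assumed.

## 2. Standard tools

We use normalized singular cochains $C^*$, write cup products by juxtaposition, and omit most pullbacks from the notation. Because the cochains are normalized, a cochain of positive degree pulled back from $X$ vanishes on each fibre. For the spectral sequence facts below, see [Mc, Chapters 5–6].

**The spectral sequence of $E$.** We have $E_2^{p,q}=H^q(T)\otimes H^p(X)$, and $d_2$ is the derivation with $d_2y_i=c_i$. Moreover,

$$
E_\infty^{2,1}=\ker d_2^{2,1}/\operatorname{im}d_2^{0,2},\qquad \mathcal F^3H^3(E)=\pi^*H^3(X).
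$$

Leading terms are computed cell by cell. Take a 3-cocycle on $E$ that vanishes over $X^{(1)}$. Over each 2-cell, with the pulled-back bundle trivialized, it defines an element of

$$
H^3(D^2\times T,S^1\times T)=H^1(T)\otimes H^2(D^2,S^1).
$$

These elements form a cellular 2-cocycle with values in $H^1(T)$, which represents the leading term.

**The Serre sequence of $J$.** The structure group $T\times T$ is connected, so (1) gives an exact sequence

$$
0\to H^3(X)\xrightarrow{\,j^*\,}H^3(J)\to H^3(T*T)\xrightarrow{\,t\,}H^4(X). \tag{3}
$$

Here $t$ is the transgression. If $q$ is a 4-cocycle on $X$ and $\omega$ is a cochain on $J$ with $d\omega=j^*q$, then $t[\omega|_{T*T}]=[q]$.

**Cochains on $J$.** Since $J$ is a double mapping cylinder, we may replace $C^*(J)$ by the Mayer–Vietoris complex

$$
M^k=C^k(E)\oplus C^k(\hat E)\oplus C^{k-1}(W),\qquad d(v,\hat v,u)=(dv,\;d\hat v,\;\hat v-v-du).
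$$

In this model, restriction to $E$ or $\hat E$ is the first or second projection, and $j^*q=(q,q,0)$. The isomorphism in (1) is induced by $u\mapsto(0,0,u)$.

To justify this, let $K$ be the prism operator of the homotopy $W\times[0,1]\to J$. Then $w\mapsto(w|_E,w|_{\hat E},Kw)$ is a chain map $C^*(J)\to M^*$, natural for bundle maps. On relative cochains it induces the suspension isomorphism $H^k(J,E\sqcup\hat E)\cong H^{k-1}(W)$. It is therefore a quasi-isomorphism by the five lemma. Finally, $Kj^*=0$ because the homotopy is constant over $X$, so the transgression can also be computed in $M^*$.

## 3. Proof of the theorem

Represent $c_i,\hat c_i$ by cocycles $z_i,\hat z_i$ vanishing on $X^{(1)}$. This is possible because $H^2(X^{(1)})=0$. The Chern classes are the transgressions of the fibre generators. Hence there are $a_i\in C^1(E)$ and $\hat a_i\in C^1(\hat E)$, representing $y_i$ and $\hat y_i$ on the fibres, with

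$$
da_i=z_i,\qquad d\hat a_i=\hat z_i .
$$

For $n$-tuples of cochains we abbreviate $\sum_i a_i\hat z_i$ to $a\hat z$, and similarly for other products. We never interchange the factors in a product of cochains.

### Step 1. A formula for all Thom classes; proof of (c)

Define

$$
\omega=(a\hat z,\;z\hat a,\;a\hat a)\in M^3 .
$$

The Leibniz rule gives $d(a\hat z)=z\hat z=d(z\hat a)$ and $d(a\hat a)=z\hat a-a\hat z$. Together these say

$$
d\omega=j^*(z\hat z). \tag{4}
$$

On a fibre, $\omega$ restricts to $(0,0,a\hat a)$, which represents $\theta$. Thus $t(\theta)=\sum_i c_i\hat c_i$, and (c) follows from the exactness of (3).

If $b\in C^3(X)$ satisfies $db=z\hat z$, then $\omega-j^*b$ is a cocycle representing a Thom class. By (3), all other Thom classes arise by adding cocycles to $b$. So **the Thom classes are exactly the classes**

$$
\boxed{\ \tau_b=[\omega-j^*b]=\big[(a\hat z-b,\;\; z\hat a-b,\;\; a\hat a)\big],\qquad db=z\hat z.\ } \tag{5}
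$$

### Step 2. Necessity in (a)

Suppose $(E,h)$ and $(\hat E,\hat h)$ are T-dual. By (5), $h=[a\hat z-b]$ and $\hat h=[z\hat a-b]$ for some $b$.

On $X^{(1)}$ the cochain $b$ is a 3-cocycle, and hence a coboundary. After subtracting a coboundary on $X$, we may assume that $b$ vanishes there. Both $a\hat z-b$ and $z\hat a-b$ now vanish over $X^{(1)}$. Therefore $h$ and $\hat h$ lie in $\mathcal F^2$.

Pull back to a 2-cell and write $z_i=dr_i$ on $D^2$. Then $a_i-r_i$ is a cocycle on $D^2\times T$ representing $y_i$, and

$$
a\hat z-b=(a-r)\hat z+(r\hat z-b).
$$

The last term is a relative 3-cocycle pulled back from $(D^2,S^1)$, so its class is zero. The value on the cell is therefore $\sum_i y_i\otimes[\hat z_i|_{(D^2,S^1)}]$. This proves $h^{2,1}=[\sum_i y_i\otimes\hat c_i]$.

Similarly, writing $\hat z_i=d\hat r_i$ on $D^2$ gives

$$
z\hat a-b=z(\hat a-\hat r)+(z\hat r-b),
$$

and so $\hat h^{2,1}=[\sum_i\hat y_i\otimes c_i]$.

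### Step 3. Sufficiency in (a); proof of (b)

Assume (2). Since $\sum_i y_i\otimes\hat c_i$ survives to $E_\infty$,

$$
0=d_2\Big(\sum_i y_i\otimes\hat c_i\Big)=\sum_i c_i\hat c_i .
$$

By (c) there is a Thom class $\tau$. By Step 2, $\tau|_E$ lies in $\mathcal F^2$ and has the same leading term as $h$. Hence $h-\tau|_E=\pi^*q$ for some $q\in H^3(X)$. The Thom class $\tau+j^*q$ restricts to $h$, as required.

For any $h\in\mathcal F^2H^3(E)$, the leading term has a representative $\sum_i y_i\otimes\hat c_i$ with $\hat c_i\in H^2(X)$. The bundle $\hat E$ with these Chern classes satisfies (2). This completes (a).

Now suppose $\hat E$ underlies a dual of $(E,h)$. By (a), $\hat E'$ also underlies one exactly when $\sum_i y_i\otimes(\hat c_i'-\hat c_i)$ lies in $\operatorname{im}d_2^{0,2}$. The elements of $E_2^{0,2}=H^2(T)$ are the sums $\sum_{i<k}B_{ik}y_ky_i$ with $B$ an antisymmetric integer matrix, and

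$$
d_2\sum_{i<k}B_{ik}y_ky_i=\sum_{i<k}B_{ik}(y_i\otimes c_k-y_k\otimes c_i)=\sum_i y_i\otimes\sum_kB_{ik}c_k .
$$

This proves (b).

### Step 4. Proof of (d)

Let $m,\mathrm{pr}:E\times T\to E$ be the action and the projection. Since $\pi m=\pi\,\mathrm{pr}$, the cochain $m^*a_i-\mathrm{pr}^*a_i$ is a cocycle. It vanishes on $E\times\{1\}$ and represents $y_i$ on $\{e\}\times T$. Its class in $H^1(E\times T)=H^1(E)\oplus H^1(T)$ is therefore $(0,y_i)$.

Pulling back along $e\mapsto(e,\psi(\pi e))$ shows that the automorphism $\psi$ replaces $a_i$ by

$$
a_i+s_i+df_i,
$$

where $s_i$ is a cocycle on $X$ representing $\psi_i$, and $f_i\in C^0(E)$. Likewise, $\hat\psi$ replaces $\hat a_i$ by $\hat a_i+\hat s_i+d\hat f_i$. Cochains pulled back from $X$ are unchanged.

Consequently $(\psi,1)$ changes $\omega-j^*b$ by

$$
\big((s+df)\hat z,\;0,\;(s+df)\hat a\big)=j^*(s\hat z)+d\big(f\hat z,\;s\hat a,\;-f\hat a\big),
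$$

and $(1,\hat\psi)$ changes it by

$$
\big(0,\;z(\hat s+d\hat f),\;a(\hat s+d\hat f)\big)=j^*(z\hat s)+d\big(-a\hat s,\;z\hat f,\;a\hat f\big).
$$

Both identities follow from the Leibniz rule. Passing to cohomology and composing the two automorphisms proves (d).

### Step 5. Proof of (e)

By (c), the Thom classes restricting to $h$ form a torsor under $\ker\pi^*$, if there are any. The isomorphism classes in (e) are the orbits of $\operatorname{Aut}(\hat E)=\operatorname{Map}(X,T)$ on this torsor.

By (d), $\hat\psi$ acts as translation by $\sum_i c_i\hat\psi_i$. Every tuple $(\hat\psi_i)$ occurs, because $[X,T]=H^1(X)^n$. The orbits are therefore exactly those of the subgroup $\sum_i c_i\cup H^1(X)$. This proves (e), and with it the theorem. ∎

## 4. Agreement with the gerbe definition

For completeness we include the gluing argument, due to [DS, §2], that translates the theorem into the language of gerbes.

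We use the basic properties of gerbes, with isomorphisms taken up to 2-isomorphism; compare [BS1, §3.1].

- Gerbes are naturally classified by $H^3$, and the isomorphisms between two isomorphic gerbes form a natural $H^2$-torsor. In particular, pullback along a homotopy equivalence is an equivalence of groupoids.
- Gerbes and their isomorphisms can be glued over a cover by two open sets.
- Gluing two trivial gerbes by a class in $H^2$ of the overlap gives the Mayer–Vietoris coboundary of that class.

Consider triples $(G,\hat G,u)$ consisting of gerbes on $E$ and $\hat E$ and an isomorphism $u$ between their pullbacks to $W$. Such gerbes are trivial on the fibres, because $H^3(T)\oplus H^3(T)\to H^3(T\times T)$ is injective. After they are trivialized over $x\in X$, the isomorphism $u$ becomes a class $u(x)\in H^2(T\times T)$. The *Poincaré condition* requires

$$
u(x)\equiv\sum_i y_i\hat y_i \pmod{H^2(T)\oplus H^2(T)}.
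$$

Cover $J$ by $U=J\setminus\hat E$ and $\hat U=J\setminus E$. The projections $U\to E$, $\hat U\to\hat E$ and $U\cap\hat U\to W$ are homotopy equivalences, compatible with the maps from $W$ to $E$ and $\hat E$. Gluing therefore gives a natural bijection from isomorphism classes of triples over the fixed bundles to $H^3(J)$.

The glued class restricts to $[G]$ and $[\hat G]$. On the fibre over $x$ it is the class corresponding to $u(x)$ under (1). So it is a Thom class exactly when the Poincaré condition holds. The theorem thus holds for gerbes, with $h=[G]$ and $\hat h=[\hat G]$.
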